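\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\hG{\widehat{G}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\id{\operatorname{id}}
\newcommand\ind{\operatorname{ind}}
\newcommand\supp{\operatorname{supp}}
\newcommand\dist{\operatorname{dist}}
\newcommand\inpr[2]{\langle{#1,#2}\rangle}

\begin{document}
\title[Classification of quasi-free actions on $\cO_\infty$]
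{Classification of quasi-free actions of locally compact groups on the Cuntz algebra $\cO_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all quasi-free actions of a second countable compact group on $\cO_\infty$ up to conjugacy.
This is a case of a classification up to strong cocycle conjugacy that also covers all quasi-free flows and,
for any second countable locally compact group, all representations of infinite multiplicity.
We also determine which quasi-free actions on $\cO_\infty$ are semi-strongly self-absorbing.
\end{abstract}

\maketitle

\section{Introduction}
For a separable Hilbert space $H$, let $\cO(H)$ be the universal unital $C^*$-algebra generated by the image of a linear map $s$ on $H$ with $s(\eta)^*s(\xi)=\inpr{\xi}{\eta}1$.
It is the Cuntz algebra $\cO_\infty$ if $\dim H=\infty$, and the Cuntz--Toeplitz algebra $\cE_n$ if $\dim H=n$.
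A unitary representation $\pi$ of a group $G$ on $H$ induces the \textit{quasi-free} action $\gamma^\pi_g(s(\xi))=s(\pi(g)\xi)$.
We ask how much of $\pi$ is remembered by $\gamma^\pi$ when $\dim H=\infty$.

For finite $G$, Goldstein and Izumi \cite[Corollary 5.2]{GI} proved that the conjugacy class of $\gamma^\pi$ remembers only the kernel of $\pi$.
Gabe and Szab\'o \cite{GS} extended this to countable amenable groups, up to cocycle conjugacy.
Izumi \cite[Corollary 7.3]{Iz} extended it to compact groups, provided that the Fock representation $\cF(\pi)=\bigoplus_{k\geq 0}\pi^{\otimes k}$ contains every irreducible representation.
For the related results on $\cO_n$ with $n$ finite, see Gabe \cite{Ga} and Mukohara--Suzuki \cite{MS}.
Both extensions are uniqueness theorems, and they rest on the classification of amenable isometrically shift-absorbing actions by $KK^G$-theory \cite{GS}.
That theory applies neither to the gauge action of the circle nor to any quasi-free action of a non-amenable group.
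Moreover, $KK^G$ cannot distinguish any two quasi-free actions on $\cO_\infty$.

The first purpose of this paper is to classify quasi-free actions beyond this range.
Let $G$ be second countable and locally compact.
We attach to $\pi$ two closed subsets $E(\pi)\subset S(\pi)$ of the unitary dual.
The set $S(\pi)$ is the support of $\cF(\pi)$, and $E(\pi)$ is an essential spectrum of $\pi\otimes\cF(\pi)$ (Definition \ref{def}).
Our main result, Theorem \ref{main}, assumes that $S(\pi)\setminus E(\pi)$ is discrete.
It says that $\gamma^\pi$ and $\gamma^\sigma$ are strongly cocycle conjugate if and only if $S(\pi)=S(\sigma)$, $E(\pi)=E(\sigma)$, and
$$1\oplus\chi\pi\quad\text{and}\quad\chi\oplus\sigma\quad\text{have the same multiplicities outside }E(\pi)$$
for some character $\chi$ with $\chi,\bar\chi\in S(\pi)$.
The assumption holds for every $\pi$ if $G$ is compact, and then strong cocycle conjugacy is the same as conjugacy.
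It also holds for every $\pi$ if $G=\R$ or $G$ is discrete and amenable, and it holds for every $G$ if $\pi$ has infinite multiplicity.
The Appendix shows that the criterion is false without the assumption.
In that remaining case we have an invariant and a sufficient condition (Theorem \ref{absorb}), but no complete invariant.

The second purpose is to answer Szab\'o's question \cite[Section 5]{Sz1} of when a quasi-free action on $\cO_\infty$ is semi-strongly self-absorbing.
This happens exactly when $\supp\pi\subset E(\pi)$ (Theorem \ref{ssa}).
These actions correspond bijectively to the nonempty closed subsets of the unitary dual that are stable under tensor products (Corollary \ref{splitting}).

The main tool is Lemma \ref{rotation}.
It conjugates two orthogonal Hilbert spaces of isometries by solving an explicit differential equation, and it needs neither a Rohlin property nor amenability.
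It also removes all assumptions on the target algebra from the equivariant Lin--Phillips theorem \cite[Theorem 4.1]{GI} (Theorem \ref{LP}).
The route from such a uniqueness theorem to an absorption theorem follows \cite{LP}, \cite{GI} and \cite{Sz1}.
For abelian groups, a set closely related to $E(\pi)$ occurs in Katsura's description of the ideals of the crossed product \cite{Kat}.
The classification theorem of \cite{GS} is used only in Section 5, to treat the case $\chi\neq1$.

Tensor products of $C^*$-algebras are minimal, and $\K(H)$ denotes the compact operators on $H$.

\section{Preliminaries for $G$-$C^*$-algebras}
We fix a second countable locally compact group $G$, and an increasing sequence of compact symmetric sets $C_n$ whose interiors cover $G$.
Representations of $G$ are continuous and unitary, and act on separable spaces.
We write $H_\pi$ for the space of $\pi$, $\pi^\infty$ for its infinite multiple, and $\supp\pi\subset\hG$ for its support.
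We write $\prec$ for weak containment, and $m(\tau,\pi)$ for the multiplicity of $\tau\in\hG$ as a subrepresentation of $\pi$.
The algebra $\cO(H)$ acts faithfully and irreducibly on the Fock space $\cF(H)$ with vacuum vector $\Omega$, and $\gamma^\pi=\Ad\cF(\pi)$.
For $\eta\in H^{\otimes k}$, we denote the corresponding creation operator by $s(\eta)$.

Let $(A,\alpha)$ and $(B,\beta)$ be unital $G$-$C^*$-algebras.
The actions are \textit{cocycle conjugate} if there are an isomorphism $\theta:A\to B$ and a continuous $\beta$-cocycle $w$ with $\theta\circ\alpha_g=\Ad w_g\circ\beta_g\circ\theta$.
They are \textit{strongly cocycle conjugate}, written $\alpha\simeq\beta$, if moreover $w_g=\lim_n x_n\beta_g(x_n^*)$ locally uniformly for some unitaries $x_n\in B$.
For compact $G$ this is conjugacy.
Indeed, a cocycle close to $1$ is the coboundary of the unitary part of $\int_Gw_g\,dg$.

A \textit{$G$-Hilbert space of type $\rho$} in $B$ is a linear map $a:H_\rho\to B$ with $a(\eta)^*a(\xi)=\inpr{\xi}{\eta}1$ and $\beta_g(a(\xi))=a(\rho(g)\xi)$.
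This is the same as a unital $G$-homomorphism from $\cO(H_\rho)$ into $B$.
Two such maps $a,b$ are \textit{orthogonal} if $a(\eta)^*b(\xi)=0$ for all $\xi,\eta$.
Two $G$-homomorphisms $\varphi,\psi$ into $B$ are \textit{$G$-approximately unitarily equivalent}, written $\varphi\approx\psi$, if there are unitaries $u_n\in B$ such that $\Ad u_n\circ\varphi\to\psi$ pointwise and $\beta_g(u_n)-u_n\to0$ locally uniformly.
We use the same symbol for $G$-Hilbert spaces.

Let $B^\infty$ be the algebra of bounded sequences $(x_n)$ in $B$ for which the maps $g\mapsto\beta_g(x_n)$ are equicontinuous, modulo null sequences.
Put $B_\infty=B^\infty\cap B'$.
The $G$-$C^*$-algebra $B_\infty$ is an invariant of cocycle conjugacy.
A unitary in $B^\infty$ lifts to a sequence of unitaries.
By equicontinuity, a strict norm estimate in $B^\infty$ that is uniform on a compact subset of $G$ holds for all but finitely many terms.
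In particular, two homomorphisms into $B$ satisfy $\varphi\approx\psi$ as soon as they do so in $B^\infty$.

We quote two results of Szab\'o.
The first is an equivariant one-sided intertwining argument.

\begin{lemma}[{\cite[Lemma 2.1]{Sz1}}]\label{intertwine}
Let $A\subset B$ be a unital inclusion of separable $G$-$C^*$-algebras.
Suppose that for all finite sets $X\subset A$, $Y\subset B$, every compact set $C\subset G$ and every $\varepsilon>0$, there is a unitary $u\in B$ with
$$\|[u,x]\|<\varepsilon,\quad \dist(u^*yu,A)<\varepsilon,\quad \|\beta_g(u)-u\|<\varepsilon$$
for $x\in X$, $y\in Y$, $g\in C$.
Then the actions on $A$ and $B$ are strongly cocycle conjugate.
\end{lemma}

An action on a separable unital algebra $D$ is \textit{strongly self-absorbing} if $\id\otimes1:D\to D\otimes D$ is $G$-approximately unitarily equivalent to an equivariant isomorphism.
It is \textit{semi-strongly self-absorbing} if it is strongly cocycle conjugate to such an action.

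\begin{theorem}[{\cite[Theorems 4.6 and 4.7]{Sz1}}]\label{Szabo}
An action $\delta$ on a separable unital algebra $D$ is semi-strongly self-absorbing if and only if $\id\otimes1\approx1\otimes\id$ and there is a unital $G$-homomorphism $D\to D_\infty$.
In this case, an action $\alpha$ on a separable unital algebra $A$ satisfies $\alpha\simeq\alpha\otimes\delta$ if and only if there is a unital $G$-homomorphism $D\to A_\infty$.
\end{theorem}

From now on $\pi$ is an infinite dimensional representation on $H$, and $A=\cO(H)$ carries the action $\gamma=\gamma^\pi$.
Put
$$\cF_+(\pi)=\pi\otimes\cF(\pi),\quad C_\pi=\cF(\pi)(C^*(G)),\quad \Delta(f)=\cF_+(\pi)(f)\quad(f\in C^*(G)).$$
For $k\in\K(H)$, the map $g\mapsto k\pi(g)$ is norm continuous, and so $(k\otimes1)\Delta(f)\in\K(H)\otimes C_\pi$.
Thus $\Delta$ takes values in the multiplier algebra of $\K(H)\otimes C_\pi$.

\begin{definition}\label{def}
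Let $I(\pi)$ be the ideal $\Delta^{-1}(\K(H)\otimes C_\pi)$ of $C^*(G)$.
A representation $\rho$ is \textit{$\pi$-essential} if $\rho(I(\pi))=0$.
We set
$$S(\pi)=\supp\cF(\pi),\qquad E(\pi)=\{\tau\in\hG\mid \tau\text{ is $\pi$-essential}\}.$$
\end{definition}

If $P_n$ are finite rank projections increasing to $1_H$, then
\begin{equation}\label{tail}
f\in I(\pi)\iff\|((1-P_n)\otimes1)\Delta(f)\|\to0.
\end{equation}
For compact $G$ we may take the $P_n$ invariant.
Then we see that $\tau\in E(\pi)$ if and only if $\tau$ occurs in $(\pi\ominus\pi')\otimes\cF(\pi)$ for every finite dimensional subrepresentation $\pi'$ of $\pi$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(1)] We have $\pi(I(\pi))\subset\K(H)$ and $E(\pi)\subset\supp\cF_+(\pi)$.
In particular, $\pi$ is $\pi$-essential if $\pi(C^*(G))$ contains no nonzero compact operator.
\item[(2)] If $\rho$ is $\pi$-essential and $\kappa\prec\cF(\pi)$, then $\rho\otimes\kappa$ is $\pi$-essential.
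In particular, $1\in E(\pi)$ implies $E(\pi)=S(\pi)$.
\item[(3)] Let $\lambda$ be the regular representation of $G/\ker\pi$.
If $\lambda\prec\cF(\pi)$, which is always the case for discrete $G$, then $\lambda$ is $\pi$-essential.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Restrict $\Delta(f)$ to $H\otimes\Omega$, and note that $\ker\Delta\subset I(\pi)$.

(2) Let $\psi$ be a matrix coefficient of $\cF(\pi)$, acting on $C^*(G)$ by pointwise multiplication.
Then $\Delta(\psi f)$ is a slice of $(\pi\otimes\cF(\pi)\otimes\cF(\pi))(f)$ in the last variable.
Since $\cF(\pi)\otimes\cF(\pi)$ is contained in a multiple of $\cF(\pi)$, (\ref{tail}) shows that $\psi I(\pi)\subset I(\pi)$.
Hence $\rho\otimes\cF(\pi)$ annihilates $I(\pi)$, and so does $\rho\otimes\kappa$.

(3) Let $f\in I(\pi)$. Then $(\pi\otimes\lambda)(f)\in\K(H)\otimes\lambda(C^*(G))$.
Take $\eta\in H_\lambda$ and an orthonormal sequence $\xi_n\in H$, and define $v_n\in H\otimes H_\lambda$ by $v_n(g)=\eta(g)\pi(g)\xi_n$.
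By dominated convergence, $(P\otimes1)v_n\to0$ for every finite rank projection $P$.
Thus $\|\lambda(f)\eta\|=\|(\pi\otimes\lambda)(f)v_n\|\to0$.

For discrete $G$, compose $\pi$ with a faithful normal state to get a positive definite function $\psi$.
It takes the value $1$ only on $\ker\pi$.
The functions $((1+\psi)/2)^n$ are associated with multiples of $\cF(\pi)$, and they converge pointwise to the indicator function of $\ker\pi$.
Hence $\lambda\prec\cF(\pi)$.
\end{proof}

The next statement is a variant of Glimm's lemma.

\begin{lemma}\label{infinity}
If $\rho$ is $\pi$-essential, there is a $G$-Hilbert space $t$ of type $\rho$ in $A^\infty$ that is orthogonal to $s$.
For any representation $\kappa$, it is also orthogonal to $s|_{H_\kappa}$ in $\cO(H\oplus H_\kappa)^\infty$.
\end{lemma}

\begin{proof}
For a finite rank projection $P$ on $H$, let $\cS_P$ be the set of vector states of $C^*(G)$ given by unit vectors in the spaces $(1-P)H\otimes H^{\otimes k}$, $k\geq0$.
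We claim that every pure state $\psi$ annihilating $I(\pi)$ lies in the weak$^*$ closure of $\cS_P$.

Let $f=f^*$, and let $M$ be the supremum of the values of $\cS_P\cup\{0\}$ at $f$.
The compression of $\Delta(f)$ by $(1-P)\otimes1$ is block diagonal with respect to $k$, so it is at most $M$.
It differs from $\Delta(f)$ by an element of $\K(H)\otimes C_\pi$.
Hence $f\leq M$ modulo $I(\pi)$, and $\psi(f)\leq M$.
By the Hahn--Banach theorem, $\psi$ lies in the closed convex hull of $\cS_P\cup\{0\}$.
As $\psi$ is a nonzero extreme point of the quasi-state space, Milman's theorem proves the claim.
Recall that weak$^*$ convergence of states is locally uniform convergence on $G$ \cite[13.5.2]{Di}.

Write $\rho$ as a direct sum of cyclic representations with cyclic unit vectors $\zeta_j$, and put $\psi_j(g)=\inpr{\rho(g)\zeta_j}{\zeta_j}$.
Fix $n$. For $j\leq n$, approximate $\psi_j$ on $C_n$ by a finite convex combination $\sum_ic_{ji}\psi_{ji}$ of pure states annihilating $I(\pi)$.
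Use the claim to choose, one after another, unit tensors $\eta_{ji}$ whose vector states approximate $\psi_{ji}$ on $C_n$.
At each step take $P\geq P_n$ so large that $P\otimes1$ almost fixes the $C_n$-orbits of the tensors chosen earlier.
Then $s(\eta_{ji})^*\gamma_g(s(\eta_{j'i'}))$ is as small as we wish for $g\in C_n$ and $(j,i)\neq(j',i')$.
So we can arrange that $x_{j,n}=\sum_ic_{ji}^{1/2}s(\eta_{ji})$ satisfies
$$\|x_{k,n}^*\gamma_g(x_{j,n})-\delta_{jk}\psi_j(g)\|<1/n\qquad(g\in C_n,\ j,k\leq n).$$

In particular $\|\gamma_g(x_{j,n})-x_{j,n}\|^2\leq2|1-\psi_j(g)|+4/n$ on $C_n$, which gives equicontinuity.
Thus $x_j=(x_{j,n})_n$ belongs to $A^\infty$, and $x_k^*\gamma_g(x_j)=\delta_{jk}\psi_j(g)$.
The formula $t(\rho(g)\zeta_j)=\gamma_g(x_j)$ therefore defines a $G$-Hilbert space.
Both orthogonality assertions follow from $s(\xi)^*x_{j,n}=0$ for $\xi\in P_nH\oplus H_\kappa$.
\end{proof}

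\section{Equivariant Lin--Phillips theorem}
In this section we prove the following extension of \cite[Theorem 3.3]{LP} and \cite[Theorem 4.1]{GI}.
By Lemma \ref{basic}(3), its hypothesis is automatic when $G$ is discrete and amenable.

\begin{theorem}\label{LP}
Assume $1\in E(\pi)$, and let $(B,\beta)$ be any unital $G$-$C^*$-algebra.
Then any two unital $G$-homomorphisms from $(\cO_\infty,\gamma^\pi)$ into $(B,\beta)$ are $G$-approximately unitarily equivalent.
\end{theorem}

We need Kasparov's quasi-invariant approximate units \cite[Lemma 1.4]{Kas} in the following form.

\begin{lemma}\label{quasi}
Given a representation $\rho$, a finite set $X\subset H_\rho$, a compact set $C\subset G$ and $\delta>0$, there is a finite rank operator $0\leq d\leq1$ that fixes $X$ pointwise and satisfies $\|\rho(g)d\rho(g)^*-d\|<\delta$ for $g\in C$.
\end{lemma}

\begin{proof}
Let $P_n$ be finite rank projections that fix $X$ and increase to $1$.
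The functions $g\mapsto\rho(g)P_n\rho(g)^*-P_n$ tend to $0$ weakly in $C(C,\K(H_\rho))$, by dominated convergence.
So a convex combination of the $P_n$ has the required property.
\end{proof}

Let $a:L\to B$ and $b:L'\to B$ be $G$-Hilbert spaces.
For a finite rank operator $T:L\to L'$ and $x\in B$, set
$$[b,T,x,a]=\sum_ib(Te_i)\,x\,a(e_i)^*,$$
where $\{e_i\}$ is an orthonormal basis of $(\ker T)^\perp$.
This is bilinear in $(T,x)$, and its norm is at most $\|T\|\|x\|$.
Applying $\beta_g$ replaces $x$ by $\beta_g(x)$ and $T$ by its conjugate under $g$.
For a finite rank operator $0\leq d\leq1$ on $L$, define completely positive contractions of $B$ by
$$\Lambda(x)=[a,d,x,a],\qquad\Gamma(x)=[a,d^2,x,a].$$
If $d\eta=\eta$, then
\begin{equation}\label{shift}
\Lambda(x)a(\eta)=a(\eta)x,\qquad a(\eta)^*\Lambda(x)=xa(\eta)^*.
\end{equation}
We also have $\Lambda(x)^*\Lambda(x')=\Gamma(x^*x')$.
Hence, if $a(L)^*x_k=a(L)^*x'_k=0$ for all $k$, then
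\begin{equation}\label{orth}
\Big(\sum_{k=0}^{N-1}\Lambda^k(x_k)\Big)^*\Big(\sum_{k=0}^{N-1}\Lambda^k(x'_k)\Big)=\sum_{k=0}^{N-1}\Gamma^k(x_k^*x'_k).
\end{equation}

\begin{lemma}\label{rotation}
Let $r:L_0\to B$ and $a,b:L_1\to B$ be mutually orthogonal $G$-Hilbert spaces, where $a$ and $b$ have the same type and $L_0$ may be zero.
Then $r\oplus a\approx r\oplus b$.
\end{lemma}

\begin{proof}
Put $L=L_0\oplus L_1$, and let $P$ be the projection onto $L_1$.
For $0\leq t\leq t_0=\arccos0$, define $G$-Hilbert spaces $h_t:L\to B$ and $b_t:L_1\to B$ by
$$h_t(\xi\oplus\zeta)=r(\xi)+\cos t\;a(\zeta)+\sin t\;b(\zeta),\qquad b_t(\zeta)=-\sin t\;a(\zeta)+\cos t\;b(\zeta).$$
They are orthogonal, and $\frac{d}{dt}h_t(\eta)=b_t(P\eta)$.

Fix a finite set $X$ of unit vectors in $L$, a compact set $C\subset G$, and an integer $N\geq1$.
Choose $d$ on $L$ by Lemma \ref{quasi} with $\delta=N^{-3}$, and let $\Lambda_t$ be the map associated with $h_t$ and $d$.
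Put
$$y_t=[b_t,Pd,1,h_t],\qquad c_t=\sum_{k=0}^{N-1}\Big(1-\frac kN\Big)\Lambda_t^k(y_t-y_t^*).$$
Then $c_t$ is skew-adjoint and norm continuous in $t$.
For $\eta\in X$ we have $y_th_t(\eta)=b_t(P\eta)$ and $y_t^*h_t(\eta)=0$.
So (\ref{shift}) gives
$$[c_t,h_t(\eta)]=b_t(P\eta)-\frac1N\,h_t(\eta)\sum_{k=0}^{N-1}\Lambda_t^k(y_t-y_t^*).$$
Since $h_t(L)^*y_t=0$ and $\|y_t\|\leq1$, (\ref{orth}) gives $\|\sum_{k<N}\Lambda_t^k(y_t)\|\leq\sqrt N$.
Therefore
$$\Big\|\frac{d}{dt}h_t(\eta)-[c_t,h_t(\eta)]\Big\|\leq\frac2{\sqrt N}\qquad(\eta\in X).$$
For $g\in C$ we have $\|\beta_g(\Lambda_t^k(y_t))-\Lambda_t^k(y_t)\|\leq(k+1)\delta$, and hence $\|\beta_g(c_t)-c_t\|\leq2/N$.

Let $u_t$ be the unitary solution of $\frac d{dt}u_t=c_tu_t$ with $u_0=1$.
Then
\begin{align*}
\frac d{dt}\big(u_t^*h_t(\eta)u_t\big)&=u_t^*\Big(\frac d{dt}h_t(\eta)-[c_t,h_t(\eta)]\Big)u_t,\\
\frac d{dt}\big(u_t^*\beta_g(u_t)\big)&=u_t^*(\beta_g(c_t)-c_t)\beta_g(u_t).
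\end{align*}
As $t_0<2$, the unitary $u=u_{t_0}$ satisfies
$$\|u\,(r\oplus a)(\eta)\,u^*-(r\oplus b)(\eta)\|\leq\frac4{\sqrt N},\qquad\|\beta_g(u)-u\|\leq\frac4N$$
for $\eta\in X$ and $g\in C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LP}]
Let $\varphi,\psi$ be the two homomorphisms, extended to maps $A^\infty\to B^\infty$, and put $a=\varphi\circ s$ and $b=\psi\circ s$.
Lemma \ref{infinity} with $\rho=1\oplus1$ gives invariant isometries $t_1,t_2\in A^\infty$ whose ranges are orthogonal to each other and to $s(H)$.
Put $v=\varphi(t_1)$ and $v'=\psi(t_1)$.

We use Cuntz's cancellation argument \cite{Cu}.
Let $x$ and $y$ be the classes of $1-vv^*$ and $1-v'v'^*$ in the Murray--von Neumann semigroup of $(B^\infty)^G$.
Then $[1]+x=[1]=[1]+y$, and $t_2$ shows that $x,y\geq[1]$.
Hence $x=x+y=y$, and there is an invariant unitary $w\in B^\infty$ with $wv=v'$.

The $G$-Hilbert space $vb(\cdot)$ is orthogonal to $a$.
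Its conjugate $wvb(\cdot)w^*=v'b(\cdot)w^*$ is orthogonal to $b$.
Lemma \ref{rotation} now gives $a\approx vb(\cdot)\approx v'b(\cdot)w^*\approx b$.
\end{proof}

\section{Absorption theorem and Splitting theorem}
We now show that $E(\pi)$ consists of exactly those representations that $\gamma^\pi$ absorbs.

\begin{theorem}\label{absorb}
For a representation $\rho$, the following conditions are equivalent.
\begin{itemize}
\item[(1)] $\rho$ is $\pi$-essential.
\item[(2)] $\gamma^\pi\simeq\gamma^{\pi\oplus\rho^\infty}$.
\item[(3)] $A_\infty$ contains a $G$-Hilbert space of type $\rho^\infty$.
\end{itemize}
They imply $\gamma^\pi\simeq\gamma^{\pi\oplus\rho}$.
In particular, $E(\pi)$ is an invariant of cocycle conjugacy.
\end{theorem}

\begin{lemma}\label{central}
Let $t$ be a $G$-Hilbert space of type $\rho$ in $A_\infty$.
Then $H_\rho$ has a closed invariant subspace $K_0$ of codimension at most one such that $\rho$ is $\pi$-essential on $K_0$ and trivial on $K_0^\perp$.
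\end{lemma}

\begin{proof}
Let $(t_n(\zeta))_n$ represent $t(\zeta)$, and let $\omega$ be a free ultrafilter.
The functional $\zeta\mapsto\lim_\omega\inpr{t_n(\zeta)\Omega}{\Omega}$ is bounded and invariant.
Let $K_0$ be its kernel.
Since $\gamma_g(x)\Omega=\cF(\pi)(g)x\Omega$, we have
$$\|\rho(f)\zeta\|=\lim_\omega\|\cF(\pi)(f)t_n(\zeta)\Omega\|$$
for $f\in C_c(G)$, and hence for all $f\in C^*(G)$.
By centrality, $s(\xi)^*t_n(\zeta)\Omega\to0$ for every $\xi\in H$.
So for $\zeta\in K_0$ and any finite rank projection $P$, the distance from $t_n(\zeta)\Omega$ to $(1-P)H\otimes\cF(H)$ tends to $0$ along $\omega$.
By (\ref{tail}), $\rho(f)\zeta=0$ for $f\in I(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{absorb}]
Assume (1). Put $B=\cO(H\oplus H_\rho)$, and take $t$ as in Lemma \ref{infinity}.
In $B^\infty$ the $G$-Hilbert spaces $s|_H$, $s|_{H_\rho}$ and $t$ are mutually orthogonal.
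Lemma \ref{rotation} gives almost invariant unitaries $u\in B^\infty$ such that $\Ad u^*$ almost fixes finitely many given generators $s(\xi)$, $\xi\in H$, and moves finitely many given generators $s(\zeta)$, $\zeta\in H_\rho$, close to $t(\zeta)\in A^\infty$.
Lifting $u$ verifies the hypothesis of Lemma \ref{intertwine} for $A\subset B$.
Thus $\gamma^\pi\simeq\gamma^{\pi\oplus\rho}$.
The same argument for $\rho^\infty$ gives (2).

Assume (2). To prove (3), we may suppose $H=H_0\oplus\bigoplus_{j\geq1}K_j$, where each $K_j$ is a copy of the space $K$ of $\rho^\infty$.
Put $L_N=H_0\oplus K_1\oplus\cdots\oplus K_N$, and choose increasing finite sets $X_N\subset L_N$ of unit vectors whose union is total in $H$.
Fix $N$, and let $t_1,t_2:K\to A$ be the restrictions of $s$ to $K_{N+1}$ and $K_{N+2}$.
Let $d$ be an operator on $L_N$ as in Lemma \ref{quasi} that fixes $X_N$.
Form $\Lambda$ and $\Gamma$ from $s|_{L_N}$ and $d$, and put $q=1-\Gamma(1)\geq0$.
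Define
$$x_k(\zeta)=\frac{t_1(\zeta)}{\sqrt N}+\Big(1-\frac{k+1}N\Big)^{1/2}t_2(\zeta)q^{1/2},\qquad
w_N(\zeta)=\sum_{k=0}^{N-1}\Lambda^k(x_k(\zeta)).$$
By (\ref{orth}), $w_N(\zeta')^*w_N(\zeta)$ is $\inpr{\zeta}{\zeta'}$ times
$$\sum_{k=0}^{N-1}\Big(\Big(1-\frac kN\Big)\Gamma^k(1)-\Big(1-\frac{k+1}N\Big)\Gamma^{k+1}(1)\Big)=1.$$

Let $\|\zeta\|=1$, and put $x_N(\zeta)=0$ and $z=\sum_{k<N}\Lambda^k(x_{k+1}(\zeta)-x_k(\zeta))$.
Using (\ref{orth}) and $(\sqrt a-\sqrt b)^2\leq|a-b|$, we get
$$z^*z\leq\frac1N\Big(\sum_{k=0}^{N-2}\Gamma^k(q)+\Gamma^{N-1}(1)\Big)=\frac1N.$$
For $\eta\in X_N$ we have $q^{1/2}s(\eta)=0$, so (\ref{shift}) gives
$$[w_N(\zeta),s(\eta)]=\frac{t_1(\zeta)s(\eta)}{\sqrt N}+s(\eta)z,\qquad[s(\eta)^*,w_N(\zeta)]=zs(\eta)^*.$$
Both commutators have norm at most $2/\sqrt N$.

For fixed $N$, the element $w_N(\zeta)$ depends uniformly continuously on $d$, uniformly for $\|\zeta\|\leq1$.
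Taking $\delta$ small in Lemma \ref{quasi}, we therefore get
$$\|\gamma_g(w_N(\zeta))-w_N(\rho^\infty(g)\zeta)\|\leq\|\zeta\|/N\qquad(g\in C_N).$$
Thus $\zeta\mapsto(w_N(\zeta))_N$ is a $G$-Hilbert space in $A_\infty$, which proves (3).

Assume (3), and take $K_0$ as in Lemma \ref{central}.
For $0\neq\zeta\in H_\rho$, it contains a nonzero vector of the form $(c_1\zeta,c_2\zeta,0,\dots)$.
Hence $\rho(I(\pi))\zeta=0$, which proves (1).
\end{proof}

\begin{theorem}\label{ssa}
The action $\gamma^\pi$ is semi-strongly self-absorbing if and only if $\pi$ is $\pi$-essential.
\end{theorem}

\begin{proof}
Suppose that $\pi$ is $\pi$-essential.
By Theorem \ref{absorb} we may assume $\pi=\rho^\infty$, and there is a unital $G$-homomorphism $A\to A_\infty$.
By Theorem \ref{Szabo}, it remains to show that $s|_L\otimes1\approx1\otimes s|_L$ when $L$ is the sum of the first finitely many copies of $H_\rho$.

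Choose equivariant isometries $\iota_1,\iota_2:L\to H\ominus L$ with orthogonal ranges.
By Lemma \ref{quasi}, choose finite rank positive contractions $d_n$ on $L$ that converge strongly to $1$ and are asymptotically invariant, locally uniformly on $G$.
The sequence $[s,\iota_1d_n,1,s|_L]$ defines an invariant contraction $v\in A^\infty$.
For $\xi\in L$ it satisfies $s(\xi)^*v=0$ and $v^*vs(\xi)=s(\xi)$.
Therefore
$$c(\xi)=s(\iota_1\xi)\otimes(1-v^*v)^{1/2}+s(\iota_2\xi)\otimes v\qquad(\xi\in L)$$
is a $G$-Hilbert space in $(A\otimes A)^\infty$ that is orthogonal to both $s|_L\otimes1$ and $1\otimes s|_L$.
Two applications of Lemma \ref{rotation} prove the assertion.

Conversely, suppose that $\gamma^\pi$ is semi-strongly self-absorbing but $\pi$ is not $\pi$-essential.
By Theorem \ref{Szabo} and Lemma \ref{central}, we have $\pi=1\oplus\pi_0$, where $\pi_0$ is $\pi$-essential and $1\notin E(\pi)$.
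Let $e_0\in H$ be a unit vector spanning the first summand.
On $\C\Omega\oplus(\cF(H)\otimes H_{\pi_0})$, define representations $\Pi_\pm$ of $A$ by letting $s(\xi)$ act as a creation operator, except that $\Pi_\pm(s(e_0))\Omega=\pm\Omega$.
Both are covariant for $U=1\oplus(\cF(\pi)\otimes\pi_0)$.

By Lemma \ref{basic}(2), $U\otimes U$ is $\pi$-essential on the orthogonal complement of $\Omega\otimes\Omega$.
So that complement has no almost invariant vectors.
Let $u_n$ implement $\id\otimes1\approx1\otimes\id$.
The unit vectors $v_n=(\Pi_+\otimes\Pi_-)(u_n)(\Omega\otimes\Omega)$ are almost invariant, and hence they approach $\C(\Omega\otimes\Omega)$.
The vector state of $v_n$ takes the value $1$ at $u_n(s(e_0)\otimes1)u_n^*$, while its value at $1\otimes s(e_0)$ tends to $-1$.
This is a contradiction.
\end{proof}

\begin{corollary}\label{splitting}
\begin{itemize}
\item[(1)] The map $\gamma^\pi\mapsto E(\pi)=\supp\cF_+(\pi)$ is a bijection from the cocycle conjugacy classes of semi-strongly self-absorbing quasi-free actions on $\cO_\infty$ onto the nonempty closed subsets of $\hG$ that are stable under tensor products.
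For these actions, cocycle conjugacy implies strong cocycle conjugacy.
\item[(2)] If $\gamma^\sigma$ is such an action and $\pi$ is arbitrary, then $\gamma^\pi\otimes\gamma^\sigma\simeq\gamma^\pi$ if and only if $\sigma$ is $\pi$-essential.
\end{itemize}
\end{corollary}

\begin{proof}
(1) If $\pi$ is $\pi$-essential, then $E(\pi)=\supp\cF_+(\pi)$ by Lemma \ref{basic}.
If $\sigma$ is also $\sigma$-essential and $E(\pi)=E(\sigma)$, then $\gamma^\pi\simeq\gamma^{\pi\oplus\sigma}\simeq\gamma^\sigma$.
A set $E$ as in the statement is realized by $\rho^\infty$, where $\supp\rho=E$.

(2) We have $\gamma^\sigma\simeq\gamma^{\sigma^\infty}$, so Theorems \ref{Szabo} and \ref{absorb} apply.
\end{proof}

For example, let $G$ be any countable group, with regular representation $\lambda$.
By Lemma \ref{basic}, every faithful infinite dimensional $\pi\prec\lambda$ has $E(\pi)=\supp\lambda$.
So all these representations give the same action up to strong cocycle conjugacy.
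The action given by $(1\oplus\lambda)^\infty$ is cocycle conjugate to it if and only if $G$ is amenable.

\section{Twisting theorem}
This section constructs the conjugacies responsible for the character $\chi$ in the main theorem.

\begin{theorem}\label{twist}
Let $G$ be compact, let $\rho\neq0$ be a finite dimensional representation, and let $\chi$ be a character.
Put $\pi_1=1\oplus\rho$ and $\sigma_1=1\oplus\chi\rho$, both acting on $H_1=\C e_0\oplus H_\rho$, and put $n=\dim H_1$.
Assume that each of $\cF(\pi_1)$ and $\cF(\sigma_1)$ contains every irreducible representation.
Then there is a unitary $W$ on $\cF(H_1)$ with
$$W\cE_nW^*=\cE_n,\qquad W\cF(\pi_1)(g)W^*=\chi(g)\cF(\sigma_1)(g).$$
\end{theorem}

We start with a construction that works for any $G$ and any $\kappa$.
Let $(\Pi,U)$ be a unital covariant representation of $(\cO(H_\kappa),\gamma^\kappa)$ on $\cH$.
The map $\xi\otimes v\mapsto\Pi(s(\xi))v$ is an equivariant isometry $J:H_\kappa\otimes\cH\to\cH$.
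Put $p_\Pi=1-JJ^*$.
The Wold decomposition writes $\cH$ equivariantly as the direct sum of $\cF(H_\kappa)\otimes p_\Pi\cH$ and a part on which $p_\Pi$ vanishes.

\begin{lemma}\label{Fock}
If $p_\Pi=0$, there are equivariant isometries $V_N:\cH\to\cF(H_\kappa)\otimes\cH$, with ranges orthogonal to $\Omega\otimes\cH$, such that $\|(x\otimes1)V_N-V_N\Pi(x)\|\to0$ for all $x\in\cO(H_\kappa)$.
\end{lemma}

\begin{proof}
Let $J_k:\cH\to H_\kappa^{\otimes k}\otimes\cH$ be the inverse of the unitary $\eta\otimes v\mapsto\Pi(s(\eta))v$.
Then $(s(\xi)\otimes1)J_k=J_{k+1}\Pi(s(\xi))$ and $(s(\xi)^*\otimes1)J_{k+1}=J_k\Pi(s(\xi))^*$.
Put $V_N=N^{-1/2}\sum_{k=1}^NJ_k$.
For $x=s(\xi)$ or $x=s(\xi)^*$ the sums telescope, and the error is at most $(2/N)^{1/2}\|\xi\|$.
\end{proof}

The next lemma is an equivariant case of Voiculescu's theorem.
Its proof follows Arveson \cite{Ar}.
In the setting of Theorem \ref{twist} we write $F=\cF(H_1)$, and we let $s_i$ be the generators given by an orthonormal basis of $H_1$.

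\begin{lemma}\label{Voi}
Let $(\Pi,U)$ be a separable covariant representation of $(\cE_n,\gamma^{\sigma_1})$ on $\cH$ with $p_\Pi=0$.
Then there is a unitary $W:F\oplus\cH\to F$ that intertwines $\cF(\sigma_1)\oplus U$ with $\cF(\sigma_1)$, such that $W(x\oplus\Pi(x))W^*-x$ is compact for all $x\in\cE_n$.
\end{lemma}

\begin{proof}
Let $(\Pi',U')$ on $\cH'$ be the infinite multiple of $(\Pi,U)$.
Choose a sequence $m_k$ that takes every nonnegative integer value infinitely often, and put
$$L=\bigoplus_{k\geq0}H_1^{\otimes m_k}\otimes H_\rho\otimes e_0^{\otimes k}\subset F.$$
With respect to $\cF(\sigma_1)$, this space contains every irreducible representation infinitely often.
Concatenation $F\otimes L\to F$ is an equivariant isometry, because $k$ is the number of final letters $e_0$.
It intertwines $s_i\otimes1$ with $s_i$, and it intertwines their adjoints on $(F\ominus\C\Omega)\otimes L$.
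Embed infinitely many orthogonal copies of $\cH'$ in $L$ and use Lemma \ref{Fock}.
We get equivariant isometries $T_j:\cH'\to F$ with orthogonal ranges such that $\|T_j\Pi'(x)-xT_j\|<2^{-j}$ for $x=s_i,s_i^*$.

Form a quasi-central approximate unit from invariant finite rank projections on $\cH'$.
As in \cite{Ar}, it yields invariant positive finite rank operators $f_j$ with $\sum_jf_j^2=1$ and $\sum_j\|[f_j,\Pi'(s_i)]\|<\infty$.
Then $T=\sum_jT_jf_j$ is an equivariant isometry.
For $x=s_i,s_i^*$, the operator
$$T\Pi'(x)-xT=\sum_j\big(T_j[f_j,\Pi'(x)]+(T_j\Pi'(x)-xT_j)f_j\big)$$
is compact, and so the same holds for all $x\in\cE_n$.
Let $Y:\cH'\oplus\cH\to\cH'$ be the unitary that reindexes the summands.
Then $W(v\oplus h)=(1-TT^*)v+TY(T^*v\oplus h)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twist}]
Choose a unit tensor $\eta\in H_1^{\otimes m}$ with $\cF(\pi_1)(g)\eta=\chi(g)\eta$, and put $z=s(\eta)$.
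The formulas
$$\varphi(s(e_0))=1-zz^*+zs(e_0)z^*,\qquad\varphi(s(\xi))=zs(\xi)\quad(\xi\in H_\rho)$$
define a unital $G$-homomorphism $\varphi:(\cE_n,\gamma^{\sigma_1})\to(\cE_n,\gamma^{\pi_1})$.
It sends the vacuum projection $p$ to $zpz^*$, which is the projection onto $\C\eta$.
Hence $\varphi$ maps $\K(F)$ onto an invariant corner of $\K(F)$, and it induces an endomorphism $\bar\varphi$ of $\cO_n=\cE_n/\K(F)$.

The restriction of $\varphi$ to $\K(F)$ is a $KK^G$-equivalence, being the inclusion of a full corner.
The map $\varphi$ itself is a $KK^G$-equivalence, since the unital inclusion $\C\to\cE_n$ is one for each action \cite{P}.
The Toeplitz extensions are equivariantly semisplit \cite[Section 8]{GI}.
By the five lemma, $\bar\varphi$ is a $KK^G$-equivalence.

By \cite[Example 7.1]{Iz}, our assumption on the Fock representations implies that both actions on $\cO_n$ are isometrically shift-absorbing.
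For such actions of a compact group on unital Kirchberg algebras, Gabe and Szab\'o proved the following two facts.
A unit-preserving $KK^G$-equivalence lifts to a conjugacy \cite[Corollary 6.4]{GS}.
Unital equivariant embeddings with the same $KK^G$-class are $G$-approximately unitarily equivalent \cite[Section 5]{GS}, and by averaging the unitaries may be taken invariant.
Thus there is a conjugacy $\theta$ such that the invariant unitary $\sum_i\theta(s_i)\bar\varphi(s_i)^*\in\cO_n$ is within distance $1$ of the unit.
Lifting and averaging its logarithm, we lift it to an invariant unitary $u\in\cE_n$.

Define a unital $G$-homomorphism $\psi$ by $\psi(s_i)=u\varphi(s_i)$.
It lifts $\theta$, so $\psi(\cE_n)+\K(F)=\cE_n$.
The pair $(\psi,\bar\chi\cF(\pi_1))$ is a covariant representation of $(\cE_n,\gamma^{\sigma_1})$, and $p_\psi$ is the projection onto the line spanned by its invariant vector $u\eta$.
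By the Wold decomposition and Lemma \ref{Voi}, there is a unitary $W$ on $F$ that intertwines $\bar\chi\cF(\pi_1)$ with $\cF(\sigma_1)$, such that $W\psi(x)W^*-x$ is compact for all $x$.
It follows that $W\cE_nW^*=\cE_n$.
\end{proof}

We return to a general $G$.

\begin{corollary}\label{twist2}
Let $\rho$ and $\chi$ be as in Theorem \ref{twist} for a compact group $\bar G$.
Regard them as representations of $G$ through a continuous homomorphism $G\to\bar G$.
Then $\gamma^{1\oplus\rho\oplus\kappa}$ and $\gamma^{1\oplus\chi\rho\oplus\chi\kappa}$ are conjugate for every infinite dimensional representation $\kappa$ of $G$.
\end{corollary}

\begin{proof}
The formula $\ell(v\otimes\zeta)=s(v)s(\zeta)$, for tensors $v\in F$ and $\zeta\in H_\kappa$, extends to a Hilbert space $\ell:F\otimes H_\kappa\to\cO(H_1\oplus H_\kappa)$.
It satisfies $x\ell(v\otimes\zeta)=\ell(xv\otimes\zeta)$ for $x\in\cE_n$.
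Hence there is a unital endomorphism $\Theta$ with
$$\Theta(x)=WxW^*\quad(x\in\cE_n),\qquad\Theta(s(\zeta))=\ell(W\Omega\otimes\zeta)\quad(\zeta\in H_\kappa).$$
It is injective by simplicity.
It is surjective because $\Theta(\ell(v\otimes\zeta))=\ell(Wv\otimes\zeta)$.
It is equivariant because $\chi(g)\cF(\sigma_1)(g)W\Omega=W\Omega$.
\end{proof}

\section{Classification theorem}
We can now prove the main result.

\begin{theorem}\label{main}
Let $\pi$ and $\sigma$ be infinite dimensional representations of a second countable locally compact group $G$.
Assume that $S(\pi)\setminus E(\pi)$ is discrete in the Fell topology.
Then $\gamma^\pi\simeq\gamma^\sigma$ if and only if the following two conditions hold.
\begin{itemize}
\item[(1)] $S(\pi)=S(\sigma)$ and $E(\pi)=E(\sigma)$.
\item[(2)] There is a character $\chi$ with $\chi,\bar\chi\in S(\pi)$ such that
$$m(\tau,1\oplus\chi\pi)=m(\tau,\chi\oplus\sigma)\qquad\text{for all }\tau\in\hG\setminus E(\pi).$$
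\end{itemize}
\end{theorem}

Write $S=S(\pi)$ and $E=E(\pi)$.
The ideal $I(\pi)/\ker\cF(\pi)$ of $C_\pi$ has the discrete spectrum $S\setminus E$, so it is the direct sum of the algebras $\K(H_\tau)$, $\tau\in S\setminus E$.
Let $e_\tau$ be a minimal projection in the summand $\K(H_\tau)$.
Then $\kappa(e_\tau)$ has rank $m(\tau,\kappa)$ for every $\kappa\prec\cF(\pi)$.
In particular, each $\tau\in S\setminus E$ is contained in some $\pi^{\otimes k}$.

\begin{proof}[Proof of sufficiency]
Suppose first that (2) holds with $\chi=1$.
Since $\pi(I(\pi))\subset\K(H)$, we have $\pi=\pi_f\oplus\pi_e$, where $\pi_e$ is $\pi$-essential and $\pi_f=\bigoplus_{\tau\notin E}m(\tau,\pi)\tau$ with finite multiplicities.
Likewise $\sigma=\pi_f\oplus\sigma_e$.
Theorem \ref{absorb} gives
$$\gamma^\pi\simeq\gamma^{\pi_f\oplus\pi_e\oplus\sigma_e}\simeq\gamma^\sigma.$$
If $1\in E$, then $E=S$ and (2) holds with $\chi=1$.
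So we may assume $1\notin E$ and $\chi\neq1$.

Let $R$ be the set of finite dimensional $\tau\in S$ with $\bar\tau\in S$.
It contains $\chi$, and it is closed under conjugation and under taking components of tensor products.
Since $1\subset\tau\otimes\bar\tau$, Lemma \ref{basic}(2) gives $R\cap E=\emptyset$.
Hence every member of $R$ is a subrepresentation of $\cF(\pi)$.

Let $\pi_R$ be the sum of the subrepresentations of $\pi$ that belong to $R$.
It is finite dimensional.
Otherwise, there would be mutually orthogonal subspaces $H_{\tau_n}\subset H$ with $\tau_n\in R$, and invariant unit vectors in $H_{\tau_n}\otimes\cF(H)$.
Then (\ref{tail}) would give $1\in E$.

Every $\tau\in R$ is contained in $\cF(\pi_R)$.
Otherwise $\tau\subset(\pi\ominus\pi_R)\otimes\pi^{\otimes k}$ for some $k$, so that $(\pi\ominus\pi_R)\otimes\pi^{\otimes k}\otimes\bar\tau$ has an invariant vector.
Then $\pi\ominus\pi_R$ has a finite dimensional irreducible subrepresentation whose conjugate is contained in $\pi^{\otimes k}\otimes\bar\tau$.
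That subrepresentation belongs to $R$, which is a contradiction.
The same two statements hold for $\sigma$.

Condition (2) at $\tau=\chi$ gives $m(1,\pi)\geq1$, so $\pi_R=1\oplus\rho$ for some $\rho$.
Condition (2) on $R$ then gives $\sigma_R=1\oplus\chi\rho$.
Let $\bar G$ be the closure of $\pi_R(G)$.
All members of $R$ extend to $\bar G$, and by the Peter--Weyl theorem they exhaust its dual.
Thus $\rho\neq0$, and Corollary \ref{twist2} applies.
Writing $\pi=1\oplus\rho\oplus\kappa$, we see that $\gamma^\pi$ is conjugate to $\gamma^{\sigma'}$, where $\sigma'=1\oplus\chi\rho\oplus\chi\kappa$.
By Theorem \ref{absorb}, $E(\sigma')=E$.
Since $\chi\oplus\sigma'\cong1\oplus\chi\pi$, the representations $\sigma'$ and $\sigma$ have the same multiplicities outside $E$.
The argument of the first paragraph now gives $\gamma^{\sigma'}\simeq\gamma^\sigma$.
\end{proof}

For the converse, let $Q_\pi$ be the quotient of the full crossed product $A\rtimes G$ by the ideal generated by $\ker\cF(\pi)\subset C^*(G)$.
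Its representations are the covariant pairs $(\Pi,U)$ with $U\prec\cF(\pi)$.
Let $j_\pi:C_\pi\to Q_\pi$ be the canonical map, and let $\epsilon:C_\pi\to\C$ be the trivial representation.

\begin{lemma}\label{vacuum}
There is a homomorphism $\mu_\pi:I(\pi)/\ker\cF(\pi)\to Q_\pi$ such that $\mu_\pi(f)$ acts as $p_\Pi U(f)$ in every representation $(\Pi,U)$ of $Q_\pi$.
If a homomorphism $\ind:K_0(Q_\pi)\to\Z$ satisfies $\ind\circ K_0(j_\pi)=K_0(\epsilon)$, then
$$\ind[\mu_\pi(e_\tau)]=m(\tau,1)-m(\tau,\pi)\qquad(\tau\in S\setminus E).$$
\end{lemma}

\begin{proof}
Fix an orthonormal basis $\{\xi_i\}$ of $H$, with matrix units $e_{ik}$.
Define a homomorphism $\Phi:\K(H)\otimes C_\pi\to Q_\pi$ by $\Phi(e_{ik}\otimes c)=s(\xi_i)j_\pi(c)s(\xi_k)^*$.
For $f\in I(\pi)$, the element $\Phi(\Delta(f))$ acts as $J(\pi\otimes U)(f)J^*=(1-p_\Pi)U(f)$.
So we may take $\mu_\pi(f)=j_\pi(f)-\Phi(\Delta(f))$.

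Since $s(\xi_1)$ is an isometry, $K_0(\Phi)=K_0(j_\pi)$ under the identification of $K_0(\K(H)\otimes C_\pi)$ with $K_0(C_\pi)$.
Thus $\ind[\Phi(\Delta(e_\tau))]$ is the rank of $(\id\otimes\epsilon)(\Delta(e_\tau))=\pi(e_\tau)$.
Finally, $j_\pi(e_\tau)$ is the orthogonal sum of $\mu_\pi(e_\tau)$ and $\Phi(\Delta(e_\tau))$.
\end{proof}

\begin{proof}[Proof of necessity]
Let $\theta:A\to\cO(H_\sigma)$, $w$ and $x_n$ implement $\gamma^\pi\simeq\gamma^\sigma$.
The map
$$(\Pi,U)\mapsto(\Pi\circ\theta,\Pi(w)U)$$
is a bijection from the covariant representations of $\gamma^\sigma$ onto those of $\gamma^\pi$.
Here $\Pi(w_g)U_g$ is the locally uniform norm limit of $\Pi(x_n)U_g\Pi(x_n)^*$, so $\Pi(w)U$ is weakly equivalent to $U$.

\textit{Step 1: condition (1).}
Consider the pair $(\theta,U_1)$ on $\cF(H_\sigma)$, where $U_1=w\cF(\sigma)$.
The representation $U_1$ contains $\pi^{\otimes k}\otimes U_1$ for every $k$, and $1\prec U_1$.
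Hence $\cF(\pi)\prec U_1\prec\cF(\sigma)$.
By symmetry $S(\pi)=S(\sigma)$, and Theorem \ref{absorb} gives $E(\pi)=E(\sigma)$.
If $1\in E$, then (2) holds with $\chi=1$, so we assume $1\notin E$ from now on.

We have $C_\pi=C_\sigma$, and $(\theta,w)$ induces an isomorphism $\tilde\theta:Q_\pi\to Q_\sigma$.
The map $\tilde\theta\circ j_\pi$ is the pointwise limit of $\Ad x_n\circ j_\sigma$, as one checks on $C_c(G)$.
Thus
\begin{equation}\label{K0}
K_0(\tilde\theta\circ j_\pi)=K_0(j_\sigma).
\end{equation}

\textit{Step 2: $\theta$ is spatial on the Fock spaces.}
An irreducible representation $\Pi$ with $p_\Pi\neq0$ is equivalent to the Fock representation.
So it suffices to show that $p_\theta\neq0$ or $p_{\theta^{-1}}\neq0$.

Suppose $p_\theta=0$.
By Lemma \ref{Fock}, the representation $(\theta,U_1)$ of $Q_\pi$ is weakly contained in $(\id\otimes1,\cF(\pi)\otimes U_1)$.
Let $e_1$ be the projection $e_\tau$ for $\tau=1$.
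The element $\tilde\theta^{-1}(\mu_\sigma(e_1))$ acts in the first representation as the vacuum projection of $\cF(H_\sigma)$.
So it is nonzero in the second one.
By Lemma \ref{vacuum}, $p_{\theta^{-1}\otimes1}\neq0$, and hence $p_{\theta^{-1}}\neq0$.

Thus $\theta=\Ad W$ for a unitary $W:\cF(H)\to\cF(H_\sigma)$.
By irreducibility, $W\cF(\pi)(g)W^*=\chi(g)U_1(g)$ for a character $\chi$.
Since $U_1$ and $\cF(\pi)$ are weakly equivalent, we have $\chi,\bar\chi\in S$.
In particular $\chi E=E$, by Lemma \ref{basic}(2).

\textit{Step 3: condition (2).}
We use Pimsner's quasi-homomorphism \cite{P}.
Let $\Psi_0$ be the representation $(\id,\cF(\sigma))$ of $Q_\sigma$ on $\cF(H_\sigma)$.
Let $\Psi_1$ be the representation $(\id\otimes1,\cF(\sigma)\otimes\sigma)$ on $\cF(H_\sigma)\otimes H_\sigma=\cF(H_\sigma)\ominus\C\Omega$, extended by $0$ on $\Omega$.
They differ by rank one operators on the generators $s(\xi)$, and they differ by $\epsilon$ on $C_\sigma$.
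Hence $\Psi_0-\Psi_1$ takes compact values, and the pair $(\Psi_0\circ\tilde\theta,\Psi_1\circ\tilde\theta)$ defines a homomorphism $\ind:K_0(Q_\pi)\to\Z$.
By (\ref{K0}), it satisfies the hypothesis of Lemma \ref{vacuum}.

Through $W$, the representations $\Psi_0\circ\tilde\theta$ and $\Psi_1\circ\tilde\theta$ become
$$(\id,\ \cF(\pi)\otimes\bar\chi)\quad\text{and}\quad(\id\otimes1,\ \cF(\pi)\otimes\bar\chi\sigma).$$
For $\tau\in S\setminus E$, the images of $\mu_\pi(e_\tau)$ therefore have ranks $m(\tau,\bar\chi)$ and $m(\tau,\bar\chi\sigma)$.
These ranks are finite, because $\chi\tau\notin E$.
Lemma \ref{vacuum} gives
$$m(\tau,1)-m(\tau,\pi)=m(\tau,\bar\chi)-m(\tau,\bar\chi\sigma).$$
For $\tau\notin S$ all four terms vanish.
Replacing $\tau$ with $\bar\chi\tau$, we obtain (2).
\end{proof}

\begin{corollary}\label{cases}
Conditions (1) and (2) of Theorem \ref{main} are equivalent to $\gamma^\pi\simeq\gamma^\sigma$ in each of the following cases.
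\begin{itemize}
\item[(a)] $G$ is compact. In this case they characterize conjugacy.
\item[(b)] $G$ is discrete and amenable.
\item[(c)] $G=\R$.
\item[(d)] $G$ is arbitrary, and $\pi(C^*(G))$ contains no nonzero compact operator.
\end{itemize}
\end{corollary}

\begin{proof}
In case (a), $\hG$ is discrete.
By Lemma \ref{basic}, we have $S=E$ in case (b), and $S\setminus E\subset\{1\}$ in case (d).

In case (c), identify $\hG$ with $\R$, and put $\Sigma=\supp\pi\cup\{0\}$.
Then $S$ is the closed semigroup generated by $\Sigma$.
If $S$ is a group, then $E=S$ by Lemma \ref{basic}(3).
Otherwise $\Sigma$ lies in one of the half-lines with endpoint $0$.
Every accumulation point of $\Sigma$ lies in $E$, by Lemma \ref{basic}(1).
If $0\in E$, then again $E=S$.
If not, then $0$ is isolated in $\Sigma$, so a bounded part of $S$ consists of sums of boundedly many elements of $\Sigma$.
An accumulation point of $S$ is then the sum of an accumulation point of $\Sigma$ and an element of $S$.
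It lies in $E$ by Lemma \ref{basic}(2).
\end{proof}

\begin{example}
Let $G=\T$, and let $\pi$ contain the character $z^k$ with multiplicity $m_k$, where $m_k=0$ for $k<0$.
Then $\chi$ must be trivial, and $E(\pi)=\{k\mid m_k=\infty\}+S(\pi)$.
If all $m_k$ are finite, the conjugacy class of $\gamma^\pi$ therefore determines $\pi$.
At the other extreme, all $\pi$ with $m_0=0$ and $m_1=\infty$ give actions conjugate to the gauge action.
The gauge action is strongly self-absorbing by Theorem \ref{ssa}, although its fixed point algebra is AF.
\end{example}

\begin{example}
The character $\chi$ cannot be omitted.
Let $G=\Z/2\times\T$, and let $\delta$ and $z$ be the standard characters of the two factors.
Put
$$\pi=1\oplus1\oplus1\oplus\delta\oplus z^{\oplus\infty},\qquad\sigma=1\oplus1\oplus\delta\oplus\delta\oplus z^{\oplus\infty}.$$
Both satisfy $S\setminus E=\{1,\delta\}$, and their multiplicities on this set differ.
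Nevertheless $\gamma^\pi$ and $\gamma^\sigma$ are conjugate, since (1) holds and (2) holds with $\chi=\delta$.
\end{example}

\section{Appendix}
Here we show that the discreteness assumption cannot be deleted from Theorem \ref{main}.
Let $G=\Z\times\T$ and $H=\C^2\oplus(\ell^2(\Z)\otimes\ell^2)$.
For $a\in\T$ of infinite order, put
$$\pi_a(n,z)=a^n\oplus(z\lambda(n)\otimes1),$$
where $\lambda$ is the regular representation of $\Z$.
In $\hG=\T\times\Z$ we have $S(\pi_a)=\T\times\Z_{\geq0}$ and $E(\pi_a)=\T\times\Z_{\geq1}$.
Condition (2) for $\pi_a$ and $\pi_b$ says that the multisets $\{1,\chi a,\chi a\}$ and $\{\chi,b,b\}$ agree for some $\chi\in\T$.
This forces $a=b$.

\begin{theorem}
For all $a,b\in\T$ of infinite order, $\gamma^{\pi_a}\simeq\gamma^{\pi_b}$.
\end{theorem}

\begin{proof}
Let $U_a$ act on $F=\cF(\C^2)$ as $a^k$ on tensors of length $k$.
Let $\alpha_a$ denote $\Ad U_a$, both on $\cE_2$ and on $\cO_2$.
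The nonzero powers of $\alpha_a$ are outer on $\cO_2$.
Any two such automorphisms of $\cO_2$ generate strongly cocycle conjugate $\Z$-actions (\cite{N}, \cite{Sz2}).
So $\theta\circ\alpha_a=\Ad\bar w\circ\alpha_b\circ\theta$ for an automorphism $\theta$ of $\cO_2$ and a unitary $\bar w$ that is a limit of coboundaries.

We first lift this relation to $\cE_2$.
The pair $(\theta,\bar w)$ induces an isomorphism $\tilde\theta:\cO_2\rtimes_{\alpha_a}\Z\to\cO_2\rtimes_{\alpha_b}\Z$.
These algebras are simple, nuclear and $KK$-equivalent to $0$.
The algebra $\cE_2$, together with $U_a$ or $U_b$, gives unital embeddings $\iota_a$ and $\iota_b$ of them into the Calkin algebra of $F$.
Since their Ext groups vanish, $\iota_b\circ\tilde\theta=\Ad v\circ\iota_a$ for a unitary $v$ in the Calkin algebra \cite[Section 15]{B}.

The row $(s_1,s_2):F\oplus F\to F$ has Fredholm index $-1$.
So does $(\theta(s_1),\theta(s_2))$, because the unitary group of $\cO_2$ is connected.
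Applying $\Ad v$ to the entries changes the index by $-\operatorname{index}v$.
Hence $v$ has index $0$, and it lifts to a unitary $W$.
Then $W\cE_2W^*=\cE_2$, and $w=WU_aW^*U_b^*\in\cE_2$ lifts $\bar w$.

Next we show that $w$ is a limit of coboundaries in $\cE_2$.
Given $\varepsilon>0$, lifting from $\cO_2$ gives unitaries $x,y\in\cE_2$ such that $\|y-1\|<\varepsilon$ and $x^*w\alpha_b(x)-y$ is compact.
Then $V=y^*x^*wU_bx$ is a compact perturbation of $U_b$, and both have essential spectrum $\T$.
The corresponding pair of unital representations of $C(\T)$ has class $0$ in $KK(C(\T),\C)=\Z$, since this group is detected on the unit.
By \cite[Theorem 3.12]{DE}, two faithful unital representations whose images contain no nonzero compact operator, and which form a Cuntz pair of class $0$, are asymptotically conjugate by unitaries in $\C1+\K(F)$.
So there is such a unitary $k$ with $\|V-kU_bk^*\|<\varepsilon$.
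It follows that $\|w-xk\,\alpha_b((xk)^*)\|<2\varepsilon$.

Finally, let $\{w_n\}_{n\in\Z}$ be the $\alpha_b$-cocycle with $w_1=w$.
With $\ell$ as in the proof of Corollary \ref{twist2}, define an endomorphism $\Theta$ of $\cO(H)$ by
$$\Theta|_{\cE_2}=\Ad W,\qquad\Theta(s(\delta_n\otimes\eta))=\ell(W\Omega\otimes\delta_n\otimes\eta)w_n^*.$$
As in that proof, $\Theta$ is an automorphism.
It commutes with the action of $\T$, which fixes $\cE_2$ pointwise.
The identities $wU_bW\Omega=W\Omega$ and $w_{n+1}=w\alpha_b(w_n)$ give
$$\Theta\circ\gamma^{\pi_a}_{(1,1)}=\Ad w\circ\gamma^{\pi_b}_{(1,1)}\circ\Theta.$$
Thus $\Theta$ and the cocycle $(n,z)\mapsto w_n$ form a strong cocycle conjugacy.
\end{proof}

\end{document}
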